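# Short proofs of the product rule and the balancing condition for Grothendieck weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Wang proved a product rule and a balancing condition for Grothendieck weights on complete strongly unimodular fans, in particular on the permutohedral fan. We give elementary proofs of both in full generality. The product rule follows by summing geometric series over a bijection, which comes from one linear program. The balancing condition follows from a triangular change of basis, by an argument that also applies directly to matroid fans.

## 1. Introduction

Let $N$ be a lattice of rank $d$ with dual $M$. Let $\Sigma$ be a unimodular fan in $N_{\mathbb R}$, with smooth toric variety $X$. We identify each cone $\sigma$ with its set of primitive ray generators, so that $|\sigma|$ is its dimension, and write $\operatorname{cone}\sigma$ for the real cone. The letter $u$ always denotes a ray generator. Put $M(\sigma)=\sigma^\perp\cap M$. Let $V(\sigma)$ be the orbit closure, and put
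$$x_\sigma=[\mathcal O_{V(\sigma)}]=\prod_{u\in\sigma}x_u\in K(X).$$

A *Grothendieck weight* is a function $g:\Sigma\to\mathbb Z$ that satisfies every linear relation satisfied by the $x_\sigma$. If $\Sigma$ is complete, each weight has the form $g_a(\sigma)=\chi(ax_\sigma)$ for a unique $a\in K(X)$ [AP]. The product of weights is then defined by $g_a\cdot g_b=g_{ab}$.

The fan is *strongly unimodular* if, for $\sigma,\tau\in\Sigma$, the set $\sigma\cup\tau$ generates $N$ whenever it spans $N_{\mathbb R}$. A vector $v\in N_{\mathbb R}$ is *generic* if $\sigma\cup\tau$ spans $N_{\mathbb R}$ whenever $\operatorname{cone}\sigma+v$ meets $\operatorname{cone}\tau$. This holds for every vector that is generic in the sense of [W1, Lemma 5.2], which requires these intersections to be transverse. For $\gamma\in\Sigma$ put
$$I_\gamma=\{(\sigma,\tau)\in\Sigma^2:\ \sigma\cap\tau=\gamma,\ \ v\in\operatorname{cone}\tau-\operatorname{cone}\sigma\}.$$

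**Theorem A (product rule).** *Let $\Sigma$ be complete and strongly unimodular, and let $v$ be generic. For all $a,b\in K(X)$ and $\gamma\in\Sigma$,*
$$g_{ab}(\gamma)=\sum_{(\sigma,\tau)\in I_\gamma}(-1)^{|\sigma|+|\tau|+|\gamma|-d}\,g_a(\sigma)\,g_b(\tau).$$

Call $q\in M$ *small* if $\langle q,u\rangle\in\{0,\pm1\}$ for every $u$, and put $P_q=\{u:\langle q,u\rangle=1\}$. For a set $P$ of ray generators disjoint from $\tau$, put
$$g(\tau;P)=\sum_{\sigma\in\Sigma,\ \tau\subseteq\sigma\subseteq\tau\cup P}(-1)^{|\sigma\setminus\tau|}g(\sigma).$$

**Theorem B (balancing).** *Let $\Sigma$ be a unimodular fan, not necessarily complete. Suppose that for each $\tau\in\Sigma$ we are given a set $S_\tau$ of small vectors that generates $M(\tau)$. Then $g:\Sigma\to\mathbb Z$ is a Grothendieck weight if and only if*
$$g(\tau;P_q)=g(\tau;P_{-q})\qquad\text{for all }\tau\in\Sigma,\ q\in S_\tau.\tag{1}$$
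*If $\Sigma$ is complete and strongly unimodular, one may take $S_\tau$ to be the set of all small vectors in $M(\tau)$.*

### Previous work

Fulton and Sturmfels [FS] proved the analogous results for Chow rings. Shah [Sh] introduced Grothendieck weights and used Riemann–Roch to obtain a balancing condition and a product rule with rational coefficients.

Theorem A, and Theorem B for complete strongly unimodular fans, are due to Wang [W1, Theorems 5.11 and 4.2]. Their permutohedral cases are the two main results, Theorems 1.1 and 1.2, of that paper. The sequel [W2] extends them to equivariant $K$-theory. The simplest earlier proofs I know are those of [W1], which run as follows.

* For Theorem A, the diagonal of $X\times X$ is degenerated in a flat family. The limit is shown to be reduced, using toric Gröbner bases and Sturmfels' criterion for squarefree initial ideals. Its class is computed with a Mayer–Vietoris resolution, Rota's crosscut theorem, and a theorem on Möbius functions of unbounded polyhedra. General $\gamma$ is treated by passing to star fans.
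* For Theorem B, the rank of the system (1) is computed from the Fulton–Sturmfels presentation of the Chow groups and the isomorphism $\operatorname{gr}K(X)_{\mathbb Q}\cong A^*(X)_{\mathbb Q}$.

### What is new

The contribution is the proofs, which use none of the tools just listed. The proof of Theorem A treats all $\gamma$ at once, does not assume projectivity, and needs no inclusion–exclusion over the displaced fan. The proof of Theorem B works over $\mathbb Z$ and does not need completeness. As a by-product, Section 5 shortens the proof of [W1, Theorem 1.6], on motivic Chern classes of matroids.

Apart from the basic toric dictionary and elementary linear programming, Theorems A and B rely on one standard result, which is also the starting point of [W1]. Take a variable $y_u$ for each ray, and put
$$x_u=1-y_u,\qquad x_S=\prod_{u\in S}x_u,\qquad y^m=\prod_u y_u^{\langle m,u\rangle}\quad(m\in M).$$
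For every unimodular fan, sending $y_u$ to $[\mathcal O(-V(u))]$ gives
$$K(X)=R/(y^m-1:m\in M),\qquad\text{where } R=\mathbb Z[y_u^{\pm1}]/(x_S:S\notin\Sigma).\tag{2}$$
See [VV, Theorem 6.4] together with [Me], or [CCKR, Theorem 1]. For Theorem A we need only the consequence that the line bundles of invariant divisors span $K(X)$.

**Sources of ideas.** The summation method of §2.2 is the standard route to Brion's formula [Br; Hü; CLS, §13.2]. Subdividing a Minkowski sum by linear programming is classical [Be; HS; Stu, Chapter 8], and Postnikov [Po, §14] used such subdivisions to count lattice points. The triangulation implicit in Lemma 1 also occurs in Wang's proof of reducedness. The new observation is that counting the lattice points in its *open* cells already proves the whole product rule, signs included.

## 2. Proof of the product rule

In this section $\Sigma$ and $v$ are as in Theorem A. The letters $\alpha,\beta$ denote maximal cones, which are bases of $N$. For $\sigma\subseteq\delta\in\Sigma$ put
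$$C(\delta,\sigma)=\{m\in M:\ \langle m,u\rangle=0\text{ for }u\in\sigma,\ \ \langle m,u\rangle>0\text{ for }u\in\delta\setminus\sigma\}.$$
Let $I_\gamma(\alpha,\beta)$ be the set of $(\sigma,\tau)\in I_\gamma$ with $\sigma\subseteq\alpha$ and $\tau\subseteq\beta$.

### 2.1. A bijection

**Lemma 1.** *If $\gamma\subseteq\alpha\cap\beta$ and $v\in\operatorname{cone}\beta-\operatorname{cone}\alpha$, then $(p,q)\mapsto p+q$ is a bijection*
$$\bigsqcup_{(\sigma,\tau)\in I_\gamma(\alpha,\beta)}C(\alpha,\sigma)\times C(\beta,\tau)\ \longrightarrow\ C(\alpha\cap\beta,\gamma).$$

*Proof.* Let $\alpha^\vee,\beta^\vee\subseteq M_{\mathbb R}$ be the dual cones. Define the *type* of $(p,q)\in\alpha^\vee\times\beta^\vee$ to be $(\sigma,\tau)=(\alpha\cap p^\perp,\beta\cap q^\perp)$. On $\alpha\cap\beta$, the sum $p+q$ is nonnegative and vanishes exactly on $\sigma\cap\tau$. So the map is well defined.

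Fix $m\in C(\alpha\cap\beta,\gamma)$ and consider the real linear program
$$\text{minimize }\langle q,v\rangle\quad\text{subject to}\quad p\in\alpha^\vee,\quad q\in\beta^\vee,\quad p+q=m.$$
It is feasible because $\alpha^\vee+\beta^\vee=(\alpha\cap\beta)^\vee$. Write $v=w'-w$ with $w\in\operatorname{cone}\alpha$ and $w'\in\operatorname{cone}\beta$. At every feasible point,
$$\langle q,v\rangle=\langle q,w'\rangle+\langle p,w\rangle-\langle m,w\rangle\ \ge\ -\langle m,w\rangle .$$
Hence an optimal point exists.

Let $(p,q)$ be feasible of type $(\sigma,\tau)$. Then $\sigma\cap\tau=\gamma$ by the first paragraph. The feasible directions at this point are the pairs $(-z,z)$ with $z\le0$ on $\sigma$ and $z\ge0$ on $\tau$. The point is optimal exactly when all such $z$ satisfy $\langle z,v\rangle\ge0$. By Farkas' lemma, this means that $v\in\operatorname{cone}\tau-\operatorname{cone}\sigma$. Thus the preimages of $m$ are exactly the integral optimal points.

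At an optimal point, $\sigma\cup\tau$ generates $N$, by genericity and strong unimodularity. Since $q$ vanishes on $\tau$ and agrees with $m$ on $\sigma$, the point is integral and is determined by its type. The set of optimal points is therefore finite. Being nonempty and convex, it is a single point. ∎

### 2.2. Summing geometric series

Let $(m_{\alpha,u})_{u\in\alpha}$ be the basis of $M$ dual to $\alpha$, and put
$$h=\prod_\alpha\prod_{u\in\alpha}(1-t^{m_{\alpha,u}})^2\in\mathbb Z[M].$$
The formal sums $F=\sum_{m\in M}a_mt^m$ with $a_m\in\mathbb Z$ form a $\mathbb Z[M]$-module. If $hF$ is a Laurent polynomial, call the rational function $(hF)/h$ the *value* of $F$. Values are additive, and a Laurent polynomial is its own value. We use two rules.

**(i)** Multiplication by $1-t^m$ telescopes a geometric series with ratio $t^{\pm m}$, so geometric series with ratios $t^{\pm m_{\alpha,u}}$ have their usual values. In particular, $C(\alpha,\sigma)$ consists of the positive integer combinations of the $m_{\alpha,u}$ with $u\in\alpha\setminus\sigma$. So $\sum_{p\in C(\alpha,\sigma)}t^p$ has value
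$$f(\alpha,\sigma)=\prod_{u\in\alpha\setminus\sigma}\frac{t^{m_{\alpha,u}}}{1-t^{m_{\alpha,u}}}.$$
Likewise, if addition is injective on $C(\alpha,\sigma)\times C(\beta,\tau)$, the sum of $t^{p+q}$ over this set has value $f(\alpha,\sigma)f(\beta,\tau)$.

**(ii)** Suppose that $\alpha\ne\beta$, and that membership of $m$ in a set $S\subseteq M$ depends only on the restriction of $m$ to $\alpha\cap\beta$. Then $\sum_{m\in S}t^m$ has value $0$. Indeed, for $u\in\alpha\setminus\beta$ we have $S+m_{\alpha,u}=S$, so $1-t^{m_{\alpha,u}}$ annihilates the sum.

For all $\alpha,\beta\supseteq\gamma$ we now obtain
$$\sum_{(\sigma,\tau)\in I_\gamma(\alpha,\beta)}f(\alpha,\sigma)f(\beta,\tau)=\begin{cases}f(\alpha,\gamma)&\text{if }\alpha=\beta,\\0&\text{if }\alpha\ne\beta.\end{cases}\tag{3}$$
If $v\in\operatorname{cone}\beta-\operatorname{cone}\alpha$, this follows by taking values on both sides of Lemma 1. Otherwise the sum is empty, and $\alpha\ne\beta$ because $\operatorname{cone}\alpha-\operatorname{cone}\alpha=N_{\mathbb R}$.

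The same two rules prove the classical localization formula, which we include for completeness. For a divisor $D=\sum_uc_uV(u)$, put $D_\alpha=\sum_{u\in\alpha}c_um_{\alpha,u}\in M$.

**Lemma 2 (Brion's formula).** *The rational function*
$$E_D(\sigma)=\sum_{\alpha\supseteq\sigma}\frac{t^{D_\alpha}}{\prod_{u\in\alpha\setminus\sigma}(1-t^{-m_{\alpha,u}})}=(-1)^{d-|\sigma|}\sum_{\alpha\supseteq\sigma}t^{D_\alpha}f(\alpha,\sigma)$$
*is a Laurent polynomial. At $t=1$ it equals $\chi(\mathcal O(D)|_{V(\sigma)})=g_{\mathcal O(D)}(\sigma)$.*

*Proof.* On the affine chart of a cone $\delta\supseteq\sigma$, the sections of $\mathcal O(D)|_{V(\sigma)}$ have a basis indexed by those $m\in M$ with $\langle m,u\rangle\le c_u$ for $u\in\delta$ and with equality for $u\in\sigma$. Here $m$ indexes the character $-m$. This grades the alternating Čech complex of the cover by the maximal charts $\alpha\supseteq\sigma$.

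The cohomology is finite-dimensional. So the alternating sum of the Hilbert series of the terms is a Laurent polynomial, equal at $t=1$ to the Euler characteristic. Now take values. An intersection of two or more charts contributes $0$ by (ii), and the chart $\alpha$ contributes the displayed fraction by (i). ∎

### 2.3. Proof of Theorem A

Both sides are bilinear in $(a,b)$, so we may take $a=[\mathcal O(D)]$ and $b=[\mathcal O(D')]$ with $D,D'$ invariant. Substitute Lemma 2, whose signs cancel the factor $(-1)^{|\sigma|+|\tau|}$, and then apply (3):
$$\begin{aligned}
\sum_{(\sigma,\tau)\in I_\gamma}&(-1)^{|\sigma|+|\tau|+|\gamma|-d}E_D(\sigma)E_{D'}(\tau)\\
&=(-1)^{d-|\gamma|}\sum_{\alpha,\beta\supseteq\gamma}t^{D_\alpha+D'_\beta}\sum_{(\sigma,\tau)\in I_\gamma(\alpha,\beta)}f(\alpha,\sigma)f(\beta,\tau)\\
&=(-1)^{d-|\gamma|}\sum_{\alpha\supseteq\gamma}t^{D_\alpha+D'_\alpha}f(\alpha,\gamma)\ =\ E_{D+D'}(\gamma).
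\end{aligned}$$
The two ends are Laurent polynomials. Set $t=1$. ∎

## 3. Proof of the balancing condition

We work in the ring $R$ of (2). For $P$ disjoint from $\tau$, put $y_P=\prod_{u\in P}(1-x_u)$. Expanding gives
$$x_\tau y_P=\sum_{\sigma\in\Sigma,\ \tau\subseteq\sigma\subseteq\tau\cup P}(-1)^{|\sigma\setminus\tau|}x_\sigma.\tag{4}$$
For $q\in S_\tau$, the sets $P=P_q$ and $P'=P_{-q}$ are disjoint from $\tau$. Since $q$ is small,
$$x_\tau y_P=y^q\,x_\tau y_{P'}.\tag{5}$$

**Necessity.** In $K(X)$ we have $y^q=1$. So (4) and (5) show that every Grothendieck weight satisfies (1).

**A basis of $R$.** For each $\sigma$, choose a set $M_\sigma\subseteq M$ of representatives for $M/M(\sigma)$. We claim that the elements
$$y^mx_\sigma\qquad(\sigma\in\Sigma,\ m\in M_\sigma)\tag{6}$$
form a $\mathbb Z$-basis of $R$.

The ring $\mathbb Z[y_u^{\pm1}]$ in one variable has a basis consisting of $1$ and the $x_uy_u^k$ with $k\in\mathbb Z$. Take tensor products and discard the multiples of the $x_S$ with $S\notin\Sigma$. This shows that $R$ has the basis
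$$x_\sigma\prod_{u\in\sigma}y_u^{k_u}\qquad(\sigma\in\Sigma,\ k\in\mathbb Z^\sigma).$$
Since $y_u^{\pm1}\equiv1$ modulo $x_u$, we have
$$y^mx_\sigma=x_\sigma\prod_{u\in\sigma}y_u^{\langle m,u\rangle}+(\text{a combination of basis elements of cones strictly containing }\sigma).$$
By unimodularity, $m\mapsto(\langle m,u\rangle)_{u\in\sigma}$ is a bijection $M_\sigma\to\mathbb Z^\sigma$. So the passage to (6) is unitriangular for the finite filtration by $|\sigma|$, which proves the claim.

**Sufficiency.** Let $g$ satisfy (1). Define a linear map $G:R\to\mathbb Z$ on the basis (6) by $G(y^mx_\sigma)=g(\sigma)$. We show, by descending induction on $|\tau|$, that
$$\varphi_\tau(m):=G(y^mx_\tau)-g(\tau)$$
vanishes for *all* $m\in M$. Multiply (5) by $y^m$ and apply $G$. By (4) and the induction hypothesis, the result is
$$\varphi_\tau(m)+g(\tau;P)=\varphi_\tau(m+q)+g(\tau;P').$$
By (1), $\varphi_\tau$ is invariant under translation by each $q\in S_\tau$, hence by $M(\tau)$. It vanishes on $M_\tau$, so it vanishes everywhere.

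It follows that $G$ annihilates $(y^m-1)R$ for every $m$. So $G$ descends to a linear map $K(X)\to\mathbb Z$ with $x_\sigma\mapsto g(\sigma)$, and $g$ is a Grothendieck weight.

**The last assertion.** Here we repeat Wang's argument. Let $\Sigma$ be complete and strongly unimodular, and choose a maximal cone $\alpha\supseteq\tau$. The $m_{\alpha,u}$ with $u\in\alpha\setminus\tau$ generate $M(\tau)$, and they are small. Indeed, if $\langle m_{\alpha,u},u'\rangle\ne0$, then $(\alpha\setminus\{u\})\cup\{u'\}$ spans $N_{\mathbb R}$. It therefore generates $N$, which forces $\langle m_{\alpha,u},u'\rangle=\pm1$. ∎

**Remark 3.** The proof used only that $P$ and $P'$ are disjoint from $\tau$ and satisfy (5). So in each equation (1) we may enlarge both $P_q$ and $P_{-q}$ by the same set of rays, provided that these rays lie outside $\tau$ and $q$ vanishes on them.

## 4. Permutohedral and matroid fans

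Let $N=\mathbb Z^n/\mathbb Z(1,\dots,1)$, so that $d=n-1$, and write $e_F=\sum_{i\in F}e_i$. The cones of the permutohedral fan $\Sigma_{[n]}$ are the sets $\{e_{F_1},\dots,e_{F_k}\}$ given by flags
$$\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k\subsetneq F_{k+1}=[n].$$
This fan is complete and unimodular. The *blocks* of a flag are the sets $F_{s+1}\setminus F_s$. For a loopless matroid $\mathsf M$ on $[n]$, the flags of flats form a subfan $\Sigma_{\mathsf M}$, whose $K$-ring is the matroid $K$-ring of [LLPP].

**Balancing.** In either fan, $M(\tau)$ consists of the integer vectors with sum zero on each block of $\tau$. It is generated by the vectors $q=e_i-e_j$ with $i,j$ in a common block. In Wang's terminology, this last condition says that $\tau$ is $\{i,j\}$-neutral. These vectors are small, and $P_q=\{e_F:i\in F,\ j\notin F\}$. After cancelling the term $g(\tau)$ from both sides of (1), Theorem B becomes [W1, Theorem 1.1] for $\Sigma_{[n]}$ and [W1, Proposition 1.4] for $\Sigma_{\mathsf M}$.

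**Product rule.** We must check that $\Sigma_{[n]}$ is strongly unimodular. The real span of a cone consists of the classes of real vectors that are constant on its blocks. Its integer span consists of the classes of integer vectors with this property.

Suppose that $\sigma\cup\tau$ spans $N_{\mathbb R}$. Then each $z\in\mathbb Z^n$ is a sum $w+w'$ of real vectors constant on the blocks of $\sigma$ and of $\tau$ respectively. Rounding coordinatewise gives $z=\lfloor w\rfloor+\lceil w'\rceil$, so $\sigma\cup\tau$ generates $N$. Theorem A now gives [W1, Theorem 1.2].

**Explicit generic vectors.** As in [W1, Remark 1.3], $v$ is generic if $\sum_{i\in S}v_i\ne\sum_{i\in T}v_i$ for all distinct $S,T\subseteq[n]$ of equal size.

To see this, suppose that $\sigma\cup\tau$ does not span. Then some nonzero $m\in\mathbb R^n$ has sum zero on every block of both flags. View each $i$ as an edge of a bipartite multigraph, joining its block in $\sigma$ to its block in $\tau$. No vertex meets exactly one edge of the support of $m$, so that support contains a cycle. Put the edges of the cycle alternately into $S$ and $T$. Then $e_S-e_T$ annihilates $\sigma\cup\tau$ but not $v$, so $v\notin\operatorname{cone}\tau-\operatorname{cone}\sigma$.

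## 5. A by-product: the motivic Chern weight

For flats $F\subseteq G$ of a loopless matroid $\mathsf M$, let $c(F,G)\in\mathbb Z[z]$ be the characteristic polynomial of $(\mathsf M|G)/F$. For a flag of flats $\tau$ as above, put $g(\tau)=\prod_{s=0}^kc(F_s,F_{s+1})$.

**Corollary** ([W1, Theorem 1.6], where $z=-y$). *The function $g/(z-1)$ is a $\mathbb Z[z]$-valued Grothendieck weight on $\Sigma_{\mathsf M}$.*

*Proof.* Each factor of $g$ is divisible by $z-1$, so it suffices to treat $g$. We apply Theorem B coefficientwise.

In the incidence algebra of the lattice of flats, $c=\mu*w$, where $\mu$ is the Möbius function and $w(F,G)=z^{\operatorname{rk}G-\operatorname{rk}F}$. Hence $w*c^{-1}=\mu^{-1}$, which equals $1$ on every interval.

Let $i,j$ lie in a block $B\setminus A$ of $\tau$, where $A\subsetneq B$ are consecutive flats. By Remark 3, we may add the rays $e_F$ with $\{i,j\}\subseteq F\subsetneq B$ to both sides of (1). The left side then runs over all ways of inserting, between $A$ and $B$, a chain of flats containing $i$. Since $c^{-1}=\sum_{k\ge0}(\mathrm{id}-c)^{*k}$, it equals the product of the factors of $g(\tau)$ from the other blocks, multiplied by
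$$\Psi_i=\sum_{A\subseteq F\subseteq B,\ i\in F}c(A,F)\,c^{-1}(F,B).$$
We must show that $\Psi_i$ does not depend on $i\in B\setminus A$.

Let $H\supseteq A$ be a flat containing $i$. Weisner's theorem [Sta, Corollary 3.9.3] says that $\sum\mu(A,H')=0$, where the sum is over the flats $H'\supseteq A$ such that $H'\cup\{i\}$ has closure $H$. All these flats other than $H$ have rank $\operatorname{rk}H-1$. Grouping the terms of $c=\mu*w$ according to $H$ gives, for $i\in F$,
$$c(A,F)=(1-z)\sum_{A\subseteq H\subseteq F,\ i\in H}\mu(A,H)\,w(H,F).\tag{7}$$
Substituting this into $\Psi_i$ and using $(w*c^{-1})(H,B)=1$, we get
$$\Psi_i=(1-z)\sum_{A\subseteq H\subseteq B,\ i\in H}\mu(A,H).$$
By (7) with $F=B$, the last sum is the polynomial $c(A,B)/(1-z)$ evaluated at $z=1$. This does not depend on $i$. ∎

This formula for $\Psi_i$ is due to Wang, who proves it by induction from a convolution identity and then derives the balancing equations from it by a further computation.
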